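\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathscr H}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The Schr\"odinger propagator on the sphere]
{An elementary proof of the sharp $L^4$ estimate for the Schr\"odinger propagator on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$. Chen, Duong, Lee and Yan proved that $e^{it\Delta}$ maps $W^{\alpha,4}(\Sn)$ to $L^4([0,2\pi)\times\Sn)$ if $\alpha>(n-2)/4$, and that it does not if $\alpha<(n-2)/4$. We give a short proof of both statements in all dimensions. The classical product formula for Gegenbauer polynomials and an average over rotations replace the local smoothing theory of Fourier integral operators. On $\mathbb S^2$ the argument also gives the exact logarithmic growth of the underlying square function, and shows that the estimate fails at $\alpha=0$.
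\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the Laplace--Beltrami operator on the unit sphere $\Sn\subset\mathbb R^{n+1}$, $n\ge2$. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the normalized surface measure $\sigma$. The space $\HH_k$ of spherical harmonics of degree $k$ is the eigenspace of $-\Delta$ with eigenvalue $\lambda_k=k(k+n-1)$. If $P_k$ is the orthogonal projection onto $\HH_k$, then the Schr\"odinger equation $i\partial_tu+\Delta u=0$ with initial data $f$ is solved by
\[
e^{it\Delta}f=\sum_{k=0}^\infty e^{-it\lambda_k}P_kf,\qquad t\in\T=[0,2\pi).
\]
The regularity of the data is measured by $\|f\|_{W^{\alpha,p}}=\|(I-\Delta)^{\alpha/2}f\|_p$.

Burq, G\'erard and Tzvetkov \cite[Theorem 4]{BGT04} showed that $e^{it\Delta}f\in L^4(\T\times\Sn)$ for $f\in W^{\alpha,2}$, provided that $\alpha>1/8$ when $n=2$ and $\alpha>(n-2)/4$ when $n\ge3$. Huang and Sogge \cite{HS} have since found the sharp $L^q$ version of this for all $q\ge2$. For data in $W^{\alpha,4}$ the loss of $1/8$ derivative on $\mathbb S^2$ disappears, by the following main theorem of Chen, Duong, Lee and Yan \cite[Theorem 1.1]{CDLY}.

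\begin{thm}\label{main}
Let $n\ge2$. The estimate
\begin{equation}\label{e:main}
\|e^{it\Delta}f\|_{L^4(\T\times\Sn)}\le C\|f\|_{W^{\alpha,4}(\Sn)}
\end{equation}
holds if $\alpha>(n-2)/4$ and fails if $\alpha<(n-2)/4$.
\end{thm}

The proof in \cite{CDLY} has three substantial inputs. For $n\ge3$ it quotes the estimate of \cite{BGT04}, which depends on Sogge's eigenfunction bounds. For $n=2$ it passes to the half-wave group by Kadec's theorem, and then applies the $L^4_xL^2_t$ local smoothing theorem of Mockenhaupt, Seeger and Sogge \cite[Theorem 6.2]{MSS} for Fourier integral operators. Sharpness comes from a semiclassical dispersive estimate.

Our purpose is to prove Theorem~\ref{main} with none of these. As in \cite{BGT05,CDLY}, a divisor bound removes the time variable and leaves the square function
\[
S_Nf=\Big(\sum_{N\le k<2N}|P_kf|^2\Big)^{1/2},\qquad N=1,2,\dots.
\]
This is where the difficulty lies, and we estimate $S_N$ directly.

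\begin{thm}\label{square}
There is a constant $C$, depending only on $n$, such that
\begin{align}
\|S_Nf\|_4&\le C(\log 2N)^{1/4}\|f\|_4&&\text{if }n=2,\label{e:sq2}\\
\|S_Nf\|_4&\le CN^{(n-2)/4}\|f\|_2&&\text{if }n\ge3.\label{e:sq3}
\end{align}
\end{thm}

The proof starts from $\|S_Nf\|_4^4=\sum_{k,l}\|P_kf\,P_lf\|_2^2$. Dougall's formula for a product of Gegenbauer polynomials bounds the components of $P_kf\,P_lf$, and for $n\ge3$ this is enough. For $n=2$ the bound deteriorates for components whose degree is close to $k+l$. After averaging over rotations, such a component can be measured on the highest Fourier modes in the longitude. These modes involve only the highest modes of the two factors, which are concentrated near the equator. That concentration recovers exactly what was lost. Besides Dougall's formula and basic facts about spherical harmonics, we quote only the divisor bound, Schur's lemma, Bernstein's inequality for trigonometric polynomials and the Riesz--Thorin theorem.

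Several ingredients have precedents. Estimate \eqref{e:sq3} is equivalent to a case of Sogge's theorem \cite{So}, which we reprove. With $N^\ve$ in place of the logarithm, \eqref{e:sq2} is obtained in \cite{CDLY} from \cite{MSS}; its Euclidean model is Carbery's square function estimate \cite{Ca}, for which see also \cite{LRS}. Sorting a product by the angle between its factors, and summing the pieces by interpolation between $L^2$ and $L^\infty$, follows the bilinear method of Tao, Vargas and Vega \cite{TVV}. Blair and Sogge \cite{BS} and Miao, Sogge, Xi and Yang \cite{MSXY} control products of eigenfunctions by their microlocal mass near geodesics, and Lemma~\ref{rot} below is an algebraic counterpart of their estimates. Deng, Zhang and Zhao \cite{DZZ} prove bilinear $L^2$ bounds for spherical harmonics by representation theory, in a spirit close to Lemma~\ref{bil}. What appears to be new is the use of Lemmas~\ref{high} and~\ref{rot} to dispense with oscillatory integrals and microlocal cutoffs in the proof of \eqref{e:sq2}.

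In Section 2 we deduce Theorem~\ref{main} from Theorem~\ref{square} and prove its sharpness. Section 3 contains the proof of Theorem~\ref{square}.

\section{Proof of Theorem~\ref{main}}

We first fix notation. Constants may depend on $n$, $\alpha$ and $\ve$, but never on the degrees. Put $\nu=(n-1)/2$ and
\[
A_m=\frac{\Gamma(m+\nu)}{\Gamma(\nu)\,m!}\approx(m+1)^{\nu-1},\qquad
B_m=\frac{\Gamma(m+2\nu)}{\Gamma(2\nu)\,m!}\approx(m+1)^{2\nu-1}.
\]
The Gegenbauer polynomial $C_k^\nu$ has degree $k$ and leading coefficient $2^kA_k$, and $\max_{[-1,1]}|C_k^\nu|=C_k^\nu(1)=B_k$. Moreover
\[
P_kf(x)=\int_{\Sn}Z_k(x\cdot y)f(y)\,d\sigma(y),\qquad Z_k=\frac{k+\nu}{\nu}\,C_k^\nu;
\]
see \cite[Chapter IV]{SW} and \cite[Chapter 18]{DLMF}. We write $\|Z_k\|_p$ for the norm of $x\mapsto Z_k(x\cdot e)$, where $e\in\Sn$ is any fixed point.

The integration in time is handled by a standard argument (compare \cite{BGT05} and \cite[Lemma 2.1]{CDLY}).

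\begin{lemma}\label{time}
For every $\ve>0$ and all complex numbers $c_k$,
\[
\Big\|\sum_{N\le k<2N}c_ke^{-it\lambda_k}\Big\|_{L^4(\T)}\le CN^\ve\Big(\sum_{N\le k<2N}|c_k|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The squared modulus of the sum on the left is
\[
\sum_k|c_k|^2+\sum_{s\ne0}e^{-its}\sum_{\lambda_k-\lambda_l=s}c_k\overline{c_l}.
\]
Since $\lambda_k-\lambda_l=(k-l)(k+l+n-1)$, a pair $(k,l)$ in the inner sum is determined by the divisor $k+l+n-1$ of $s$. An integer $s\ne0$ has $O(|s|^\ve)$ divisors \cite[Theorem 315]{HW}, and here $|s|\le CN^2$. So the inner sum has $O(N^{2\ve})$ terms. Now use Parseval's identity and the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{square}]
Let $\alpha>(n-2)/4$ and put $F=(I-\Delta)^{\alpha/2}f$. For each $x$ and each $N=1,2,4,\dots$, apply Lemma~\ref{time} with $c_k=P_kf(x)=(1+\lambda_k)^{-\alpha/2}P_kF(x)$. Integrating in $x$ and using Theorem~\ref{square}, we get
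\begin{align*}
\|e^{it\Delta}f\|_{L^4(\T\times\Sn)}
&\le C|P_0F|+C\sum_{N\text{ dyadic}}N^{\ve-\alpha}\|S_NF\|_4\\
&\le C\|F\|_4\sum_{N\text{ dyadic}}N^{2\ve-\alpha+(n-2)/4}.
\end{align*}
The series converges for small $\ve$, which proves \eqref{e:main}. The negative part of the theorem is the next proposition.
\end{proof}

\begin{prop}\label{sharp}
If \eqref{e:main} holds, then $\alpha\ge(n-2)/4$.
\end{prop}

\begin{proof}
For a polynomial $F$ and $f=(I-\Delta)^{-\alpha/2}F$ we have
\[
P_kF=\frac{(1+\lambda_k)^{\alpha/2}}{2\pi}\int_\T e^{it\lambda_k}e^{it\Delta}f\,dt.
\]
Thus \eqref{e:main} gives $\|P_kF\|_4\le Ck^\alpha\|F\|_4$ for $k\ge1$, and by density this holds for all $F\in L^4$. It remains to test $P_k$ on its own kernel, as is usual for lower bounds on projections (compare \cite{So}).

Take $F(x)=\operatorname{sgn}Z_k(x\cdot e)$. Then $P_kF$ is zonal about $e$, hence a multiple of $Z_k(x\cdot e)$, and $P_kF(e)=\|Z_k\|_1$. Therefore
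\begin{equation}\label{e:test}
\|P_k\|_{L^4\to L^4}\ge\|P_kF\|_4=\|Z_k\|_1\,\frac{\|Z_k\|_4}{Z_k(1)}.
\end{equation}
In the trigonometric polynomial $Z_k(\cos\theta)\sin^{n-1}\theta$, the coefficient of $e^{i(k+n-1)\theta}$ has modulus $2^{1-n}\nu^{-1}(k+\nu)A_k\approx k^\nu$. Hence
\begin{equation}\label{e:L1}
\|Z_k\|_1=c_n\int_{-\pi}^{\pi}\big|Z_k(\cos\theta)\sin^{n-1}\theta\big|\,d\theta\ge ck^{(n-1)/2}.
\end{equation}
Bernstein's inequality gives $|\frac{d}{d\theta}Z_k(\cos\theta)|\le kZ_k(1)$. So $Z_k(\cos\theta)\ge Z_k(1)/2$ for $|\theta|\le1/(2k)$, and $\|Z_k\|_4\ge ck^{-n/4}Z_k(1)$. Altogether $k^\alpha\ge ck^{(n-2)/4}$ for all $k\geq 1$.
\end{proof}

\section{Proof of Theorem~\ref{square}}

Splitting $f$ into its real and imaginary parts, we may assume that $f$, and hence every $P_kf$, is real. In the first three lemmas we fix
\[
N\le l\le k<2N,\qquad u\in\HH_k,\qquad v\in\HH_l,\qquad J=\{j\in\mathbb Z:\ 3k/4\le j\le k+l\}.
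\]
The product $uv$ is a polynomial of degree at most $k+l$, so $P_j(uv)=0$ for $j>k+l$. We begin by discarding the low degrees, using the identity behind the ground state substitution.

\begin{lemma}\label{high}
If $u$ and $v$ are real, then $\|uv\|_2^2\le16\sum_{j\in J}\|P_j(uv)\|_2^2$.
\end{lemma}

\begin{proof}
Integrating $|\nabla(uv)|^2=u^2|\nabla v|^2+\nabla u\cdot\nabla(uv^2)$ and using $-\Delta u=\lambda_ku$, we find that $\|\nabla(uv)\|_2^2\ge\lambda_k\|uv\|_2^2$. Since $\lambda_j\le\frac34\lambda_k$ for $j<3k/4$ and $\lambda_j\le4\lambda_k$ for $j\le2k$, it follows that
\[
\lambda_k\|uv\|_2^2\le\sum_j\lambda_j\|P_j(uv)\|_2^2
\le\tfrac34\lambda_k\|uv\|_2^2+4\lambda_k\sum_{j\in J}\|P_j(uv)\|_2^2.\qedhere
\]
\end{proof}

For the remaining degrees we use Dougall's linearization formula (\cite[Theorem 6.8.2]{AAR}, \cite[(18.18.22)]{DLMF}):
\[
C_k^\nu C_l^\nu=\sum_{r=0}^l\frac{k+l-2r+\nu}{k+l-r+\nu}\cdot
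\frac{A_rA_{k-r}A_{l-r}B_{k+l-r}}{A_{k+l-r}B_{k+l-2r}}\,C^\nu_{k+l-2r}.
\]
It says that $Z_kZ_l=\sum_j\mu_jZ_j$, where $\mu_j=0$ unless $j=k+l-2r$ with $0\le r\le l$, and in that case
\[
\mu_j=\frac{(k+\nu)(l+\nu)}{\nu(k+l-r+\nu)}\cdot\frac{A_rA_{k-r}A_{l-r}B_{k+l-r}}{A_{k+l-r}B_j}.
\]
If also $j\in J$, then $2(l-r)=j-(k-l)\ge k/4$. So every index in this formula other than $r$ is comparable to $N$, and
\begin{equation}\label{e:mu}
\mu_j\approx N^\nu(r+1)^{\nu-1}\approx N^\nu(k+l+1-j)^{\nu-1}.
\end{equation}

\begin{lemma}\label{bil}
For complex $u,v$ and every nonempty set $E\subset J$,
\[
\sum_{j\in E}\|P_j(uv)\|_2^2\le CN^\nu\max_{j\in E}\,(k+l+1-j)^{\nu-1}\,\|u\|_2^2\|v\|_2^2.
\]
\end{lemma}

\begin{proof}
Put $h=\sum_{j\in E}P_j(uv)$ and $K(x,x')=\int Z_k(x\cdot y)Z_l(x'\cdot y)\overline{h(y)}\,d\sigma(y)$. Since $u=P_ku$ and $v=P_lv$,
\[
\|h\|_2^2=\int uv\overline h\,d\sigma=\iint K(x,x')u(x)v(x')\,d\sigma(x)\,d\sigma(x')\le\|K\|_2\|u\|_2\|v\|_2.
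\]
The identities $P_k^2=P_k$ and $P_l^2=P_l$ give
\[
\|K\|_2^2=\iint(Z_kZ_l)(y\cdot y')\,\overline{h(y)}h(y')\,d\sigma(y)\,d\sigma(y')
=\sum_{j\in E}\mu_j\|P_jh\|_2^2.
\]
Hence $\|h\|_2^2\le\max_{j\in E}\mu_j\,\|u\|_2^2\|v\|_2^2$, and \eqref{e:mu} finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{e:sq3}]
Here $\nu\ge1$. Lemmas~\ref{high} and~\ref{bil}, with $u=v=P_kf$ and $E=J$, give $\|P_kf\|_4^4\le CN^{2\nu-1}\|P_kf\|_2^4$. As $2\nu-1=n-2$,
\[
\|S_Nf\|_4^2\le\sum_{N\le k<2N}\|P_kf\|_4^2\le CN^{(n-2)/2}\|f\|_2^2.\qedhere
\]
\end{proof}

From now on $n=2$, so that $\nu=1/2$. Let $z\in[-1,1]$ be the height and $\phi$ the longitude on $\mathbb S^2$; then $d\sigma=dz\,d\phi/4\pi$. The space $\HH_j$ has the usual orthonormal basis
\[
Y_j^m=y_j^m(z)e^{im\phi},\qquad -j\le m\le j.
\]
For an integer $D\ge1$, let $Q_D$ be the orthogonal projection onto the closed span of all $Y_j^m$ with $j-m<D$. It commutes with $P_j$ and keeps the $D$ highest modes in $\HH_j$.

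Write $f_g=f\circ g$ for $g\in SO(3)$, and let $dg$ be the Haar probability measure. Rotations commute with $P_j$ and act irreducibly on $\HH_j$. By Schur's lemma, the average of the conjugates of $Q_D$ by rotations is a scalar on $\HH_j$. Taking the trace, we obtain
\begin{equation}\label{e:schur}
\int\|Q_Dh_g\|_2^2\,dg=\frac{\min\{D,2j+1\}}{2j+1}\,\|h\|_2^2,\qquad h\in\HH_j.
\end{equation}

\begin{lemma}\label{rot}
If $u$ and $v$ are real, then
\[
\|uv\|_2^2\le C\sum_{\substack{D\text{ dyadic}\\1\le D\le4N}}\Big(\frac ND\Big)^{3/2}\int\|Q_{3D}u_g\|_2^2\,\|Q_{3D}v_g\|_2^2\,dg.
\]
\end{lemma}

\begin{proof}
The sets $E_D=\{j\in J: D\le k+l+1-j<2D\}$, with $D\le4N$ dyadic, partition $J$. Let $j\in E_D$. Then $D\le2k+1-j\le2j+1\le8N$, so \eqref{e:schur} gives
\[
\|P_j(uv)\|_2^2\le\frac{8N}D\int\|Q_DP_j(u_gv_g)\|_2^2\,dg.
\]
The operator $Q_DP_j$ annihilates every function $y(z)e^{im\phi}$ with $m\le j-D$, and $j-D>k+l-3D$. The product $Y_k^aY_l^b$ has this form with $m=a+b$, where $a\le k$ and $b\le l$. It is therefore annihilated unless both $k-a<3D$ and $l-b<3D$. Consequently
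\[
Q_DP_j(u_gv_g)=Q_DP_j\big(Q_{3D}u_g\cdot Q_{3D}v_g\big).
\]
Drop the outer projection $Q_D$, sum over $j\in E_D$, and apply Lemma~\ref{bil} to $Q_{3D}u_g\in\HH_k$ and $Q_{3D}v_g\in\HH_l$. This yields
\[
\sum_{j\in E_D}\|P_j(uv)\|_2^2\le C\,\frac ND\Big(\frac ND\Big)^{1/2}\int\|Q_{3D}u_g\|_2^2\,\|Q_{3D}v_g\|_2^2\,dg.
\]
Now sum over $D$ and use Lemma~\ref{high}.
\end{proof}

The last lemma cancels the factor $(N/D)^{3/2}$. Put $\Pi=\sum_{N\le k<2N}P_k$.

\begin{lemma}\label{band}
For every integer $D\ge1$ and every $f\in L^4(\mathbb S^2)$,
\[
\int\|Q_D\Pi f_g\|_2^4\,dg\le C\Big(\frac DN\Big)^{3/2}\|f\|_4^4.
\]
\end{lemma}

\begin{proof}
Put $\delta=(D/N)^{1/2}$ and $Tf(g)=Q_D\Pi f_g$. We claim that
\begin{equation}\label{e:ends}
\Big(\int\|Tf(g)\|_2^2\,dg\Big)^{1/2}\le\delta\|f\|_2,\qquad
\sup_g\|Tf(g)\|_2\le C\delta^{1/2}\|f\|_\infty.
\end{equation}
Granting this, the Riesz--Thorin theorem bounds $T$ from $L^4(\mathbb S^2)$ to $L^4(SO(3);L^2(\mathbb S^2))$ with norm $C\delta^{3/4}$, which is the lemma. (The scalar theorem suffices: apply it to $f\mapsto\langle Tf(g),w(g)\rangle$ for an arbitrary measurable $w$ with $\|w(g)\|_2\le1$.)

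The first bound in \eqref{e:ends} follows by summing \eqref{e:schur} over $N\le j<2N$. The second is trivial if $D\ge N/2$, so let $D<N/2$. The function $h=Tf(g)$ is a combination of those $Y_k^m$ with $N\le k<2N$ and $k-D<m\le k$. For these indices
\[
m>N/2,\qquad k(k+1)-m^2=(k-m)(k+m)+k\le4ND.
\]
Pointwise, $|\nabla h|^2\ge(1-z^2)^{-1}|\partial_\phi h|^2\ge(1+z^2)|\partial_\phi h|^2$. Using Parseval's identity in $\phi$ for the first step, we get
\[
\frac{N^2}4\|zh\|_2^2\le\|z\,\partial_\phi h\|_2^2\le\|\nabla h\|_2^2-\|\partial_\phi h\|_2^2\le4ND\|h\|_2^2.
\]
That is, $\|zh\|_2\le4\delta\|h\|_2$. By the Cauchy--Schwarz inequality,
\[
\|h\|_1\le\Big(\frac12\int_{-1}^1\frac{dz}{\delta^2+z^2}\Big)^{1/2}\big\|(\delta^2+z^2)^{1/2}h\big\|_2\le C\delta^{1/2}\|h\|_2.
\]
Finally, $Q_D\Pi$ is an orthogonal projection, so $\|h\|_2^2=\langle f_g,h\rangle\le\|f\|_\infty\|h\|_1$. This proves the second bound in \eqref{e:ends}.
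\end{proof}

\begin{proof}[Proof of \eqref{e:sq2}]
The conclusion of Lemma~\ref{rot} is symmetric in $u$ and $v$, so it applies to $u=P_kf$ and $v=P_lf$ for all $k,l\in[N,2N)$. By orthogonality, $\sum_{N\le k<2N}\|Q_{3D}P_kf_g\|_2^2=\|Q_{3D}\Pi f_g\|_2^2$. Hence
\[
\|S_Nf\|_4^4=\sum_{N\le k,l<2N}\|P_kf\,P_lf\|_2^2
\le C\sum_{\substack{D\text{ dyadic}\\1\le D\le4N}}\Big(\frac ND\Big)^{3/2}\int\|Q_{3D}\Pi f_g\|_2^4\,dg.
\]
There are $O(\log2N)$ terms on the right, and by Lemma~\ref{band} each is at most $C\|f\|_4^4$. This completes the proof of Theorem~\ref{square}, and with it that of Theorem~\ref{main}.
\end{proof}

\begin{rem}
Let $n=2$ and take $l=k=N$ in \eqref{e:mu}. Since $\|Z_j\|_2^2=Z_j(1)=2j+1$,
\[
\|Z_k\|_4^4=\sum_j(2j+1)\mu_j^2\ge c\sum_{0\le r\le k/2}\frac{k^2}{r+1}\ge ck^2\log k.
\]
Now \eqref{e:test} and \eqref{e:L1} give $\|P_k\|_{L^4\to L^4}\ge c(\log k)^{1/4}$. Thus the factor $(\log 2N)^{1/4}$ in \eqref{e:sq2} is optimal. By the first step in the proof of Proposition~\ref{sharp}, estimate \eqref{e:main} on $\mathbb S^2$ also fails at the endpoint $\alpha=0$.
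\end{rem}

\end{document}
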